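\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\dGH}{d_{GH}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Fix}{\mathrm{Fix}}

\begin{document}
\title[Back-and-Forth Distances]{Back-and-Forth Distances: Approximating the
Gromov--Hausdorff Distance between Surfaces in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

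\begin{abstract}
We study a sequence of lower bounds $\dd_k$ for the Gromov--Hausdorff distance,
each computable from $N$ sample points in time $O(N^{2k}\log N)$. We prove that
$\dd_5$ is a true metric on all compact surfaces with an intrinsic distance,
whatever their genus, smoothness or symmetry. For surfaces with a controlled
uniformization, $\dd_8$ is bi-H\"older equivalent to the Gromov--Hausdorff
distance, with no assumption on curvature. For noncollapsed $n$-manifolds of
bounded diameter and Ricci curvature bounded below, $\dd_{n+3}$ approximates it
within a constant factor.
\end{abstract}
\maketitle

\section{Introduction}

Deciding how far two shapes are from being isometric, and which of their points
correspond, is a basic task in morphology, medical imaging and graphics.

Lipman and Daubechies \cite{LD} formulated the task as a search for a distance
between surfaces that vanishes only on isometric pairs and can be evaluated from
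samples in polynomial time. They constructed such distances for disk-type
surfaces by transporting conformal densities, and treated spheres with Puente
\cite{LPD}. Their main distance is shown to separate surfaces that have no local
self-isometries.

The quantity that one would prefer to compute is the \emph{Gromov--Hausdorff
(GH) distance} $\dGH$ \cite{MS,BBK}. It was pointed out in \cite{LD} that no
polynomial-time method was known to approximate it for surfaces. Since then,
approximation within a factor less than $3$ has been proved NP-hard for metric
trees \cite{AFNSW}, and the Gromov--Wasserstein variant has been proved NP-hard
as well \cite{BGP}. Constant-factor algorithms have been found for finite
subsets of the line \cite{MVW} and, very recently, of the Euclidean plane
\cite{Maj}. Semidefinite programming gives a computable lower bound for
arbitrary spaces \cite{VBBW}, but that bound can vanish on non-isometric pairs.

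In this paper we show that a simple combinatorial relaxation of $\dGH$ controls
it from both sides. The \emph{back-and-forth distance} $\dd_k\le\dGH$ compares
two spaces by matching at most $k$ points at a time. Our main results are the
following converses, in which $X$ is an \emph{arbitrary} compact metric space.
\begin{enumerate}
\item If $Y$ is any compact surface with an intrinsic metric, then
$\dd_5(X,Y)=0$ only when $X$ is isometric to $Y$, and $\dd_5$-convergence to $Y$
is GH convergence (Theorem \ref{t:metric}).
\item If $Y$ has diameter $1$ and is a quasisymmetric image of a fixed smooth
surface, then $\dGH\le\dd_8+C\,\dd_8^{\,\alpha}$. One can take $\alpha=1/2$ if
balls of radius $r$ have area comparable to $r^2$. Any $\alpha<1$ works for
closed smooth or polyhedral surfaces of bounded total absolute curvature
(Theorem \ref{t:holder}).
\item If $Y$ is a closed $n$-manifold with $\Ric\ge-(n-1)$, volume at least $v$
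and diameter at most $\Lambda$, then $\dGH\le C(n,v,\Lambda)\,\dd_{n+3}$
(Theorem \ref{t:ricci}).
\end{enumerate}
A H\"older bound also holds for Lipschitz metrics on manifolds of every
dimension (Theorem \ref{t:lip}). In each case the algorithm returns a
correspondence that achieves the bound.

To our knowledge, (1) gives the first polynomial-time metric for all intrinsic
surfaces that is stable under GH perturbations, and (2) and (3) give the first
polynomial-time approximations of $\dGH$ on these classes. One case is easy.
Finitely many distance functions embed a fixed closed Riemannian manifold
bi-Lipschitzly \cite{KK}, so one can try all images of the corresponding
landmarks. The degree of the running time then depends on the manifold, and the
argument uses its curvature and injectivity radius. Neither is controlled in
(2), and in (3) only the Ricci curvature is, from below.

Several of our tools have a history elsewhere. The definition of $\dd_k$ is a
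metric form of the $k$-pebble game \cite{Bar,Imm}, and it is computed by the
usual $k$-consistency algorithm \cite{KV}. Related back-and-forth and refinement
distances appear in \cite{BDNT,CLMWW}. Statement (1) is a continuous counterpart
of Grohe's theorem that a bounded number of variables, with counting, identifies
each graph of bounded genus \cite{Gro}. Its proof borrows the use of invariant
disks from Ker\'ekj\'art\'o; see \cite{Kol}. The proofs of (2) and (3) adapt
``no small subgroups'' arguments \cite{New,CC,PR} from isometries to approximate
partial matchings.

Section \ref{s:back} collects the facts that we quote. Section \ref{s:main}
constructs $\dd_k$ and proves the main results, first for surfaces and then for
other manifolds. Section \ref{s:disc} gives the algorithm. Two technical lemmas
are proved in the Appendix.

\section{Background and Notations}\label{s:back}

We write $d$ for the metric of any space, $B(x,r)$ for open balls, and $\HH^n$
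for Hausdorff measure.

\subsection{The Gromov--Hausdorff distance}
The \emph{distortion} of $R\subset X\times Y$ is
\[
\dis R=\sup\{\,|d(x,x')-d(y,y')|\;;\;(x,y),(x',y')\in R\,\}.
\]
We call $R$ a \emph{correspondence} if it projects onto both factors. Then
$\dGH(X,Y)=\frac12\inf\dis R$, where the infimum is over correspondences.

Suppose that pointed proper spaces $Y_j$ converge in the GH sense to a proper
space $Z$. We regard them all as subsets of one proper space. Any closed sets
$S_j\subset Y_j\times Y_j$ then converge along a subsequence to a closed set
$R\subset Z\times Z$. This means that each point of $R$ is a limit of points of
$S_j$, and that each subsequential limit of such points is in $R$.

\subsection{Length surfaces and uniformization}
A \emph{length surface} is a proper geodesic metric space homeomorphic to a
connected $2$-manifold. It may have boundary and need not be orientable.

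Let $\eta$ be a homeomorphism of $[0,\infty)$. A homeomorphism $\phi$ is
\emph{$\eta$-quasisymmetric} if $d(x,a)\le t\,d(x,b)$ implies
$d(\phi x,\phi a)\le\eta(t)\,d(\phi x,\phi b)$. Bi-Lipschitz maps are examples.
For a compact connected Riemannian surface $\Sigma$, possibly with smooth
boundary, let $\Q(\Sigma,\eta)$ be the class of length surfaces of diameter $1$
that are $\eta$-quasisymmetric images of $\Sigma$.

Membership in this class is a metric form of uniformization. Call a surface of
diameter $1$ \emph{$A$-regular} if $r^2/A\le\HH^2(B(y,r))\le Ar^2$ for all $y$
and all $r\le1$. Suppose an $A$-regular sphere has the property that every ball
$B(y,r)$ with $r\le1/A$ is contractible in $B(y,Ar)$. Bonk and Kleiner \cite{BK}
proved that it then belongs to $\Q(S^2,\eta)$, with $\eta$ depending only on
$A$.

We use two standard consequences of the distortion and compactness theorems for
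quasisymmetric maps \cite[Ch.~10]{Hei}.
\begin{enumerate}
\item[(Q1)] As a set of metrics on $\Sigma$, the class $\Q(\Sigma,\eta)$ is
compact for uniform convergence. There are $C$ and $\kappa\ge2$ such that, for
$r\le\rho$, a ball of radius $\rho$ in any member contains at most
$C(\rho/r)^\kappa$ points at mutual distance at least $r$.
\item[(Q2)] If $y_j\in Y_j\in\Q(\Sigma,\eta)$ and $D_j\to0$, then a subsequence
of $(Y_j,d/D_j,y_j)$ converges to a length surface that is a quasisymmetric
image of the plane or of a closed half-plane. In rescaled charts of $\Sigma$ the
metrics converge locally uniformly.
\end{enumerate}
We also need Ker\'ekj\'art\'o's theorem: a compact group of homeomorphisms of
the plane is topologically conjugate to a subgroup of $O(2)$ \cite{Kol}.

\subsection{Ricci curvature and mass transportation}
For $n\ge2$, let $\M(n,v,\Lambda)$ be the class of closed connected Riemannian
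$n$-manifolds with $\Ric\ge-(n-1)$, $\vol\ge v$ and $\diam\le\Lambda$. A
\emph{limit space} is a pointed limit of spaces $(Y_j,d/D_j)$, with $Y_j$ in
this class and $D_j$ bounded. A ball $B(x,r)$ is \emph{$\eps$-flat} if every
$B(x',r')$ with $x'\in B(x,r)$ and $r'\le r$ is within pointed GH distance
$\eps r'$ of the ball of radius $r'$ in $\R^n$. The constants below depend on
$n,v,\Lambda$.
\begin{enumerate}
\item[(R1)] (Bishop--Gromov.) Let $G\subset Y$ be compact, $a\in Y$ and
$0<t\le1$. The points at a fraction $t$ of the way along shortest paths from $a$
to points of $G$ form a set of volume at least $c\,t^n\vol G$.
\item[(R2)] (\cite{CC}.) Every such sequence has a convergent subsequence, and
the rescaled volume measures converge to $\HH^n$. If $D_j\to0$, then balls in
the limit have at most Euclidean volume.
\item[(R3)] (\cite{CC}: density of regular points, the Reifenberg property and
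compactness.) Each ball of radius $s\le1$ in $Y$ contains an $\eps$-flat ball of
radius $c(\eps)s$.
\item[(R4)] If $a\ne b$ are points of a limit space, then the \emph{bisector}
$\{z\,;\,d(z,a)=d(z,b)\}$ has $\HH^n$-measure zero.
\end{enumerate}
The last fact comes from mass transportation, by the argument used for fixed
sets of isometries in \cite{Sos}. On a limit space, an optimal plan for the cost
$d^2$ with absolutely continuous first marginal is induced by a map \cite{GRS}.
Suppose that a compactly supported, absolutely continuous probability measure
$\mu$ were carried by the bisector. Then every plan from $\mu$ to
$\frac12(\delta_a+\delta_b)$ would be optimal. The product plan is one of them,
and it is not induced by a map.

\section{The back-and-forth framework: comparing surfaces a few points at a
time}\label{s:main}

A search over correspondences is exponential because all points are matched at
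once. We ask only for a supply of small matchings, in which one can always
forget a pair and then match a new point. The difficulty is that the same point
may be matched in different ways at different times. Most of this section is
devoted to bounding that ambiguity.

\subsection{Construction of $\dd_k$}

\begin{defn}\label{d:system}
Let $k\ge2$ and $\delta\ge0$. A \emph{$\delta$-system of order $k$} from $X$ to
$Y$ is a nonempty family $\F$ of subsets of $X\times Y$, called
\emph{positions}, such that:
\begin{enumerate}
\item[(a)] each position has at most $k$ elements and distortion at most
$\delta$;
\item[(b)] each subset of a position is a position;
\item[(c)] if $P\in\F$ and $|P|<k$, then for each $x\in X$ there is $y\in Y$
with $P\cup\{(x,y)\}\in\F$, and for each $y\in Y$ there is such an $x\in X$.
\end{enumerate}
For compact $X,Y$, let $\dd_k(X,Y)$ be half the infimum of the $\delta$ for
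which such a system exists.
\end{defn}

The \emph{support} of $\F$ is the union $R$ of its positions. It is a
correspondence, and
\begin{equation}\label{e:lift}
(x,y)\in R,\ x'\in X\ \Longrightarrow\
\exists\,y':\ (x',y')\in R,\ |d(x,x')-d(y,y')|\le\delta .
\end{equation}

\begin{thm}\label{t:basic}
Each $\dd_k$ is a semi-metric on compact metric spaces, and
$\dd_k\le\dd_{k+1}\le\dGH$.
\end{thm}
\begin{proof}
The subsets with at most $k$ elements of a correspondence of distortion $\delta$
form a $\delta$-system. A system of order $k+1$ restricts to one of order $k$,
and exchanging the factors inverts a system.

For the triangle inequality, take a $\delta$-system $\F$ from $X$ to $Y$ and a
$\delta'$-system $\F'$ from $Y$ to $Z$. Their \emph{composite} consists of the
sets $\{(x_i,z_i)\}_{i\le s}$, $s\le k$, for which there are points $y_i$ with
$\{(x_i,y_i)\}_i\in\F$ and $\{(y_i,z_i)\}_i\in\F'$. It is a
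$(\delta+\delta')$-system. To check (c), discard repeated pairs and extend in
one system and then in the other.
\end{proof}

We now measure the ambiguity that remains once a few points have been matched.
Fix an order $k$ and \emph{anchors} $q=(q_1,\dots,q_m)$ in $Y$. A $\tau$-system
from $Y$ to itself is \emph{anchored} if every $(y,y')$ in its support satisfies
\[
|d(y,q_i)-d(y',q_i)|\le\tau\qquad(1\le i\le m).
\]
The union of all anchored $\tau$-systems of order $k$ is again one. Denote its
support by $S_\tau$, and put
\[
\omega(\tau)=\omega_{Y,q,k}(\tau)=\sup\{\,d(y,y')\;;\;(y,y')\in S_\tau\}.
\]
The relations $S_\tau$ are reflexive and symmetric, they increase with $\tau$,
and $S_\tau\circ S_\sigma\subset S_{\tau+\sigma}$. If $Y$ is compact, limits of
positions again form a system. Hence $S_\tau$ is closed, the supremum is
attained, and $\omega(\tau)\to\omega(0)$ as $\tau\to0$.

\begin{lem}\label{l:reduce}
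{\rm(i)} Let $\F$ be a $\delta$-system of order $m+k$ from $X$ to $Y$. It has a
position $P=\{(p_i,q_i)\}_{i\le m}$, and for any such position
\[
R_P=\{(x,y)\;;\;P\cup\{(x,y)\}\in\F\}
\]
is a correspondence with $\dis R_P\le\delta+\omega(2\delta)$. In particular, if
$\omega(\tau)\le C\tau^\alpha$ for all $\tau>0$, where $\alpha\le1$, then
\[
\dGH(X,Y)\le\dd_{m+k}(X,Y)+2C\,\dd_{m+k}(X,Y)^\alpha .
\]

{\rm(ii)} If a correspondence of distortion at most $e$ between $Y'$ and $Y$
contains all pairs $(q_i',q_i)$, then
$\omega_{Y',q',k}(\tau)\le\omega_{Y,q,k}(\tau+2e)+e$.
\end{lem}
\begin{proof}
(i) The sets $P'$ with $|P'|\le k$ and $P\cup P'\in\F$ form a $\delta$-system of
order $k$ with support $R_P$. Composing its inverse with it gives an anchored
$2\delta$-system on $Y$. So any two partners of a point of $X$ are within
$\omega(2\delta)$ of each other. Now apply \eqref{e:lift}.

(ii) Compose an anchored $\tau$-system on $Y'$ on both sides with the $e$-system
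given by the correspondence.
\end{proof}

The space $X$ has now disappeared from the problem. It remains to estimate
$\omega$.

\subsection{The distance $\dd_5$ is a metric on surfaces}

We begin with $\tau=0$. An equivalence relation $\sim$ on a metric space $Z$ is
\emph{equidistant} if, whenever $y\sim y'$ and $w\in Z$, there is $w'\sim w$
with $d(y',w')=d(y,w)$. (The fibers of a submetry are the standard example.) A
set is \emph{invariant} if it is a union of classes. A point is \emph{fixed} if
it is alone in its class, and $\Fix$ denotes the set of fixed points. The
relation $S_0$ is equidistant and fixes the anchors.

The distance to an invariant set, and in particular to a fixed point, is
constant on classes. It follows that closures and boundaries of invariant sets
are invariant, and that $\Fix$ is closed. Moreover, chains can be \emph{lifted}:
given $y_0,\dots,y_l$ and $y_0'\sim y_0$, there are $y_i'\sim y_i$ with
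$d(y'_i,y'_{i+1})=d(y_i,y_{i+1})$.

In the next four lemmas, $\sim$ is an equidistant relation on a length surface
$Z$.

\begin{lem}\label{l:comp}
Let $K$ be $Z$ or an invariant Jordan curve, and let $A\subset K$ be nonempty,
closed and invariant. If components $U,U'$ of $K\setminus A$ contain equivalent
points $y,y'$, then each point of $U$ is equivalent to a point of $U'$.
\end{lem}
\begin{proof}
Join $y$ to $w\in U$ by a path in $U$, which has distance $e>0$ from $A$. Take a
chain along the path and lift it from $y'$. The lift lies in $K$ and has
distance at least $e$ from $A$. If the steps are short enough, its consecutive
points lie in the same component of $K\setminus A$. For $K=Z$ this is seen by
joining them by geodesics, and for a curve it follows from uniform continuity.
\end{proof}

\begin{lem}\label{l:circle}
Let $\Gamma$ be an invariant Jordan curve through fixed points $a\neq b$. Either
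$\Gamma\subset\Fix$, or every point of each arc of $\Gamma\setminus\{a,b\}$ is
equivalent to a point of the other arc. In particular, $\Gamma\subset\Fix$ if
$\Gamma$ contains three fixed points.
\end{lem}
\begin{proof}
If the second alternative fails, then both arcs are invariant by Lemma
\ref{l:comp}. Let $I$ be the closure of one of them, ordered from $a$ to $b$.
Suppose that $y\sim y'$ in $I$ with $a<y<y'$. Choose $r>0$ so that
$J=I\cap B(y,r)$ lies entirely before $J'=I\cap B(y',r)$.

For small $e$, a chain in $I$ with steps shorter than $e$ cannot pass from $J'$
to $a$ without visiting $J$. Take such a chain with as few steps as possible,
and let $w$ be one of its points in $J$. There is $w'\sim w$ with
$d(y',w')=d(y,w)$, so $w'\in J'$. Lift the part of the chain from $w$ onwards,
starting at $w'$. The lift stays in $I$ and ends at the fixed point $a$. It is a
chain from $J'$ to $a$ with fewer steps, which is a contradiction.
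\end{proof}

By an \emph{invariant disk} we mean an invariant closed disk contained in an
open subset of $Z$ homeomorphic to $\R^2$. Its boundary is an invariant Jordan
curve. The next lemma is proved in the Appendix.

\begin{lem}\label{l:disk}
Every interior point $z$ of $Z$ has arbitrarily small neighborhoods that are
invariant disks for every equidistant relation fixing $z$.
\end{lem}

\begin{lem}\label{l:fill}
If the boundary of an invariant disk $\Delta$ lies in $\Fix$, then so does
$\Delta$.
\end{lem}
\begin{proof}
We work in a chart $\R^2\supset\Delta$. Suppose that $U$ is a component of
$\Delta\setminus\Fix$. It is then a component of $Z\setminus\Fix$. Let $W$ be
the unbounded component of $\R^2\setminus\overline U$, and pick
$z\in\partial W\subset\partial U\subset\Fix$.

The boundary $\Gamma$ of a small invariant disk around $z$ meets both $U$ and
$W$. Let $I$ be a component of $\Gamma\cap U$. Its endpoints are fixed, and they
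are distinct because $\Gamma$ meets $W$. Let $I'$ be the other open arc between
them. Since $\Gamma\not\subset\Fix$, Lemma \ref{l:circle} shows that each point
of $I'$ is equivalent to a point of $I$. Hence $I'$ lies in a component $U'$ of
$\Delta\setminus\Fix$. This component meets $W$, so it differs from $U$, misses
$\overline U$, and is contained in $W$.

By Lemma \ref{l:comp}, each point of $U'$ is equivalent to a point of $U$. Every
$w\in\partial U'$ is fixed, so $d(w,U)\le d(w,U')=0$. Thus $\partial U'$ misses
$W$, and therefore $U'=W$. This is impossible, since $U'\subset\Delta$ and $W$
is unbounded.
\end{proof}

\begin{prop}\label{p:three}
Every length surface $Z$ contains three points such that the only equidistant
relation fixing them is equality.
\end{prop}
\begin{proof}
Let $q_1$ be an interior point, and let $\Delta$ be a disk around it from Lemma
\ref{l:disk}. Choose $q_2\ne q_3$ on $\partial\Delta$ so close together that one
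arc between them contains a point farther from $q_2$ than all points of the
other arc. If $\sim$ fixes $q_1,q_2,q_3$, the second alternative of Lemma
\ref{l:circle} is excluded. So $\Delta\subset\Fix$, by Lemma \ref{l:fill}.

Let $Z^\circ$ be $Z$ without its boundary. Let $O$ be a component of the
interior of $\Fix\cap Z^\circ$, and let $z\in Z^\circ\cap\overline O$. Then $z$
is fixed. The boundary of a small invariant disk around $z$ meets $O$, so it
contains three fixed points. By Lemmas \ref{l:circle} and \ref{l:fill} the whole
disk is fixed, so $z\in O$. Since $Z^\circ$ is connected and dense, we get
$O=Z^\circ$ and $\Fix=Z$.
\end{proof}

\begin{thm}\label{t:metric}
Let $Y$ be a compact length surface, and let $X_j$ be compact metric spaces.
Then $\dd_5(X_j,Y)\to0$ if and only if $\dGH(X_j,Y)\to0$. In particular, $\dd_5$
is a metric on the isometry classes of compact length surfaces, and it induces
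the GH topology.
\end{thm}
\begin{proof}
Take $k=2$ and the anchors of Proposition \ref{p:three}. Then $\omega(0)=0$, so
$\omega(\tau)\to0$ as $\tau\to0$. Apply Lemma \ref{l:reduce}(i) and Theorem
\ref{t:basic}.
\end{proof}

\begin{rem}
A uniform estimate requires a further hypothesis. Consider the stars with $k$
and $k+1$ legs of unit length. They are not isometric, but their
$\dd_k$-distance is zero, because a position with fewer than $k$ pairs leaves a
leg free in both. Each star is a GH limit of smooth spheres with long thin
fingers. The hypotheses below exclude such fingers.
\end{rem}

\subsection{Comparison with $\dGH$ without curvature bounds}

Suppose that $\omega(\tau)$ is much larger than $\tau$. We shall show that
composing $S_\tau$ with itself then moves some point substantially farther.
This cannot go on beyond the diameter of $Y$, and so $\omega(\tau)$ must have
been small.

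\begin{lem}\label{l:growth}
Let $\alpha,\eps,\tau_0\in(0,1]$ and $L\ge2$. Assume that
$\omega(\tau_0)\le\eps$, and that for all $\tau>0$
\begin{equation}\label{e:growth}
L\tau\le\omega(\tau)\le\eps\ \Longrightarrow\
\omega(l\tau)\ge l^\alpha\omega(\tau)\ \text{ for some integer }l\in[2,L].
\end{equation}
Then $\omega(\tau)\le\max(L,\tau_0^{-\alpha}\diam Y)\,\tau^\alpha$ for all
$\tau>0$.
\end{lem}
\begin{proof}
The bound is clear if $\tau>\tau_0$, and also if $\tau\le\tau_0$ and
$\omega(\tau)<L\tau$. Otherwise \eqref{e:growth} lets us replace $\tau$ by
$l\tau$ without decreasing $\omega(\tau)/\tau^\alpha$. After finitely many
replacements we reach one of the first two cases.
\end{proof}

We verify \eqref{e:growth} by a \emph{blow-up}. Consider compact spaces $Y_j$,
each with its own anchors and order $k_j$. Let $\tau_j>0$ be such that
$D_j=\omega_j(\tau_j)$ satisfies $\tau_j/D_j\to0$. Pick
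$(y_j,y_j')\in S_{\tau_j}$ with $d(y_j,y'_j)=D_j$. Suppose that
$(Y_j,d/D_j,y_j)$ converges to a proper space $(Z,y)$. After passing to a
subsequence, $y_j'\to y'$ and $S_{\tau_j}$ converges to a closed relation $R$ on
$Z$. This relation is reflexive and symmetric. It relates only points at
distance at most $1$, and it contains $(y,y')$, where $d(y,y')=1$.

\begin{lem}\label{l:blow}
{\rm(i)} If $2\le k\le k_j$ for all $j$, then $R$ is the support of a $0$-system
of order $k$. The equivalence relation generated by $R$ is equidistant.

{\rm(ii)} Let $a$ and $b$ be joined by $l$ steps of $R$, and let $a_j\to a$.
Then there are $b_j\to b$ with $(a_j,b_j)\in S_{l\tau_j}$. In particular,
$d(a,b)\le\liminf\omega_j(l\tau_j)/D_j$.
\end{lem}
\begin{proof}
(i) Take all subsequential limits of positions with at most $k$ pairs. They have
distortion zero. Condition (c) passes to the limit, because partners are within
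$D_j$ of each other and $Z$ is proper. Equidistance follows by applying
\eqref{e:lift} repeatedly.

(ii) By composition it suffices to treat $l=1$. Let
$(\tilde a_j,\tilde b_j)\in S_{\tau_j}$ converge to $(a,b)$. By \eqref{e:lift},
$a_j$ has a partner $b_j$ with
$d(b_j,\tilde b_j)\le d(a_j,\tilde a_j)+\tau_j=o(D_j)$.
\end{proof}

\begin{thm}\label{t:holder}
There are $C$ and $\alpha>0$, depending only on $\Sigma$ and $\eta$, such that
\[
\dd_8(X,Y)\le\dGH(X,Y)\le\dd_8(X,Y)+C\,\dd_8(X,Y)^\alpha
\]
for every $Y\in\Q(\Sigma,\eta)$ and every compact metric space $X$. Moreover:
\begin{enumerate}
\item[(i)] if $Y$ is $A$-regular, one can take $\alpha=\frac12$, with
$C=C(\Sigma,\eta,A)$;
\item[(ii)] if $Y$ is a closed Riemannian or polyhedral surface of total
absolute curvature at most $\Omega$, one can take any $\alpha\in(0,1)$, with
$C=C(\Sigma,\eta,\Omega,\alpha)$.
\end{enumerate}
\end{thm}
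\begin{proof}
We use three anchors and $k=5$. In the general case take any $\alpha<1/\kappa$,
with $\kappa$ from (Q1). By Lemma \ref{l:reduce}(i), it suffices to verify the
hypotheses of Lemma \ref{l:growth} with uniform constants.

\emph{Step 1: the choice of $\tau_0$.} Fix $\eps$. Each $Y\in\Q(\Sigma,\eta)$
has anchors, given by Proposition \ref{p:three}, and a number
$0<\tau_1\le\eps/2$ with $\omega(3\tau_1)\le\eps/2$. By Lemma
\ref{l:reduce}(ii), every metric on $\Sigma$ within $\tau_1$ of that of $Y$ has
$\omega(\tau_1)\le\eps$ for the same anchors. By compactness, one $\tau_0$
serves for the whole class.

\emph{Step 2: a limiting isometry.} We claim that some $L$ and $\eps$ make
\eqref{e:growth} true for all the surfaces in question and all triples of
anchors. If not, take a counterexample with $L=j$ and $\eps=1/j$ for each $j$,
and blow up. By (Q2), the limit $Z$ is a length surface quasisymmetric to the
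plane or a half-plane.

Take three points of $Z$ as in Proposition \ref{p:three}. In the $0$-system of
order $5$ from Lemma \ref{l:blow}, extend $\{(y,y')\}$ by a set $P$ of three
pairs having these points as second entries. Lemma \ref{l:reduce}(i), with
$m=3$, $k=2$ and $\delta=0$, shows that $R_P$ is a correspondence of distortion
zero; that part of the lemma does not use compactness. So $R_P\subset R$ is the
graph of an isometry $g$ of $Z$, and $gy=y'$. By Lemma \ref{l:blow}(ii),
\begin{equation}\label{e:slow}
d(z,g^lz)\le l^\alpha\qquad(z\in Z,\ l\ge1).
\end{equation}

\emph{Step 3: the powers of $g$ are not precompact.} Suppose that they are.
Transfer $g$ to the Euclidean model, and extend it to $\R^2$ by reflection if
the model is a half-plane. Since $d(z,gz)\le1$, quasisymmetry gives
$|gz-z|=o(|z|)$ as $|z|\to\infty$. In particular $g$ preserves orientation. By
Ker\'ekj\'art\'o's theorem, it is conjugate to a rotation through some angle
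$\theta$, with a fixed point $o$.

The angle from $z-o$ to $gz-o$ has a continuous branch on $\R^2\setminus\{o\}$
that tends to $0$ at infinity. Its average along an orbit is a rotation number.
By conjugacy, this average is the same for all orbits and equals $\pm\theta$
modulo $2\pi$. The orbits near infinity show that it is zero. Then $g$ is the
identity, although $gy\ne y$.

The isometry group of $Z$ is locally compact and acts properly. A cyclic
subgroup of a locally compact group is precompact or discrete (Weil's lemma). So
$g$ generates an infinite discrete group, and $c=\inf_{l\ge1}d(y,g^ly)>0$.

\emph{Step 4: counting orbit points.} By \eqref{e:slow}, the points
$y,gy,\dots,g^ly$ lie within $l^\alpha$ of $y$, and they are $c$-separated. By
(Q1), $l\le C(l^\alpha/c)^\kappa$ for all $l$. This is false for
$\alpha<1/\kappa$, which proves the general statement.

For (i), let $q_{j}$ be the first anchor of $Y_j$. Its rescaled distance from
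$y_j$ tends to infinity, since otherwise $g$ would have a fixed point. The
functions $(d(\cdot,q_j)-d(y_j,q_j))/D_j$ converge along a subsequence to a
$1$-Lipschitz function $h$ with $h\circ g=h$. Thus the orbit of $y$ lies in
$\{h=0\}$. Let $z$ be an orbit point and $s>0$. Following geodesics towards
$q_j$ produces a point $w$ with $d(z,w)=s$ and $h(w)=-s$. The ball
$B(w,s)\subset B(z,2s)$ misses the orbit, so the orbit is \emph{porous}. The
limit of the rescaled area measures is an Ahlfors $2$-regular measure on $Z$. A
porous subset of such a space satisfies the packing bound of (Q1) with an
exponent less than $2$ \cite[Lemma 3.12]{BHR}. The same count now gives a
contradiction for $\alpha=\frac12$.

For (ii) we use the theory of Aleksandrov and Zalgaller \cite{AZ}. A length
metric that is a locally uniform limit of Riemannian or polyhedral metrics of
bounded total absolute curvature has a finite signed curvature measure. This
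measure is invariant under isometries, and the metric is locally Euclidean if it
vanishes. By Step 3, each compact set in $Z$ has infinitely many disjoint images
under powers of $g$, so the measure does vanish. Hence $Z$ is the Euclidean
plane. As $g$ has bounded displacement, it is a translation, and $d(y,g^ly)=l$.
This contradicts \eqref{e:slow} for $\alpha<1$.
\end{proof}

\subsection{A constant factor under a lower Ricci bound}

We now prove a linear estimate, valid in every dimension. We do not show that
the distances to the anchors locate every point. It is enough that they locate a
definite fraction of the volume. The following lemma is a uniform version of the
distance charts of \cite{CC,MN}, and is proved in the Appendix.

\begin{lem}\label{l:chart}
Each $Y\in\M(n,v,\Lambda)$ contains points $q_0,\dots,q_n$ and a compact set
$G$, with $\vol G\ge c(n,v,\Lambda)>0$, such that
\[
d(z,z')\le2\sqrt n\,\max_i|d(z,q_i)-d(z',q_i)|\qquad(z\in G,\ z'\in Y).
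\]
\end{lem}

\begin{thm}\label{t:ricci}
There is $C=C(n,v,\Lambda)$ such that
\[
\dd_{n+3}(X,Y)\le\dGH(X,Y)\le C\,\dd_{n+3}(X,Y)
\]
for every compact metric space $X$ and every $Y$ in the GH closure of
$\M(n,v,\Lambda)$.
\end{thm}

For $n=2$ the distance is again $\dd_5$. The theorem then covers all convex
surfaces, smooth or polyhedral, with area bounded below and diameter bounded
above.

\begin{proof}
Both distances are GH continuous, so we may assume that $Y\in\M(n,v,\Lambda)$.
Take $k=2$ and the anchors of Lemma \ref{l:chart}. By Lemma \ref{l:reduce}(i),
it suffices to prove $\omega(\tau)\le C\tau$. The relation $S_\tau$ moves points
of $G$ by at most $2\sqrt n\,\tau$, so \eqref{e:lift} gives
\begin{equation}\label{e:seen}
|d(a,z)-d(b,z)|\le(1+2\sqrt n)\,\tau\qquad((a,b)\in S_\tau,\ z\in G).
\end{equation}
Suppose that there are $Y_j$ and $\tau_j$ with $\tau_j/D_j\to0$, where
$D_j=\omega_j(\tau_j)$, and blow up. If $D_j$ did not tend to $0$, a subsequence
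of the sets $G_j$ would converge to a set of positive measure. By \eqref{e:seen}
that set would lie in the bisector of $y$ and $y'$, contrary to (R4). So
$D_j\to0$. Let $\sim$ be the equidistant relation generated by $R$. We show that
it is equality, which contradicts $y\sim y'$.

\emph{Step 1: the classes are uniformly finite.} Let $a^1,\dots,a^s$ be distinct
equivalent points, and let $\rho$ exceed their mutual distances. By Lemma
\ref{l:blow}(ii) and \eqref{e:seen}, there are $a^i_j\to a^i$ whose distances to
any one point of $G_j$ agree up to $o(D_j)$, uniformly in that point.

Contract $G_j$ towards $a_j^i$ as in (R1), with $t=\rho D_j/\Lambda$. The
resulting set $E^i_j$ lies within $\rho D_j$ of $a^i_j$ and has volume at least
$c(\rho D_j)^n$. If $w\in E_j^i$ lies on a shortest path from $a^i_j$ to
$z\in G_j$, then for every $i'$
\[
d(w,a_j^{i'})\ge d(z,a_j^{i'})-d(z,w)\ge d(w,a_j^i)-o(D_j).
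\]
So the sets $E_j^i$ accumulate only on the compact set
\[
V^i=\{w\in Z\;;\;d(w,a^i)\le\rho,\ d(w,a^i)\le d(w,a^{i'})\text{ for all }i'\}.
\]
By (R2), $\HH^n(V^i)\ge c\rho^n$. By (R4), the sets $V^i$ overlap in measure
zero. They all lie in $B(a^1,2\rho)$, so $s\le M$ for some $M=M(n,v,\Lambda)$.
Each class is connected by steps of length at most $1$, and therefore
\[
f(z):=\max_{z'\sim z}d(z,z')\le M\qquad(z\in Z).
\]

\emph{Step 2: a ball of fixed points.} Fix a small $\eps>0$. By (R3), $Z$
contains an $\eps$-flat ball $B(x,r)$ with $r\ge100M$. Suppose that $f>0$ at
some point of $B(x,r/2)$. As long as there is a point $w$ within $4f(z)$ of the
current point $z$ with $f(w)>2f(z)$, move to it. Since $f\le M$, this process
stops after a total distance of at most $8M$. We obtain $z\in B(x,r)$ such that
$f(z)>0$ and $f\le2f(z)$ within distance $4f(z)$ of $z$.

Rescale so that $f(z)=1$, and take $z'\sim z$ with $d(z,z')=1$. Identify
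$B(z,10)$ with a Euclidean ball, up to errors $O(\eps)$, so that $z$ is $0$ and
$z'$ is a unit vector $e$. Let $w$ correspond to $3e$. Equidistance gives
$w'\sim w$ with $d(z',w')=d(z,w)$, and then $z''\sim z'$ with
$d(w',z'')=d(w,z')$. Since $d(z,z'')\le1$, we have $d(z,w')\le1+d(w,z')$. Also
$d(w,w')\le f(w)\le2$. Thus, up to errors $O(\eps)$,
\[
|w'-e|=3,\qquad|w'|\le3,\qquad|w'-3e|\le2 .
\]
The first two relations give $\langle w',e\rangle\le\frac12+O(\eps)$, and the
third gives $\langle w',e\rangle\ge1-O(\eps)$. This is impossible for small
$\eps$, so $B(x,r/2)\subset\Fix$.

The bisector of two distinct equivalent points would contain this ball,
contrary to (R4). Hence $\sim$ is equality.
\end{proof}

\subsection{Other manifolds and other metrics}

If we allow a larger order, a H\"older estimate needs neither dimension two, nor
curvature bounds, nor a geodesic metric. The next theorem applies, for example,
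to the Euclidean distance between points of an embedded surface.

\begin{thm}\label{t:lip}
Let $\Sigma$ be a closed connected Riemannian $n$-manifold, and let
$\lambda\ge1$. There are $k$, $C$ and $\alpha>0$ such that
\[
\dGH(X,Y)\le\dd_k(X,Y)+C\,\dd_k(X,Y)^\alpha
\]
whenever $X$ is compact and $Y$ is $\lambda$-bi-Lipschitz equivalent to
$\Sigma$.
\end{thm}
\begin{proof}
We claim that \eqref{e:growth} holds for some order and some $L,\alpha,\eps$,
for all such $Y$ and all finite sets of anchors. This suffices. Indeed, take a
bounded number of anchors forming an $\eps/4$-net. Then $\omega(\eps/2)\le\eps$,
and Lemmas \ref{l:growth} and \ref{l:reduce}(i) apply.

If the claim fails, take counterexamples with $k_j=L=j$ and $\alpha=\eps=1/j$,
and blow up. The limit $Z$ is bi-Lipschitz equivalent to $\R^n$. Extend the
position $\{(y_j,y'_j)\}$ by matching approximations to the first $j-1$ terms of
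a dense sequence in $Z$. A diagonal limit gives a distance-preserving map
$g:Z\to Z$ with $gy=y'$ and with graph in $R$. It is onto, by invariance of
domain. By Lemma \ref{l:blow}(ii), $d(z,g^lz)\le1$ for all $z$ and $l$.

The closure of the group generated by $g$ is thus a nontrivial compact group of
bi-Lipschitz homeomorphisms of $\R^n$, with uniformly bounded orbits. A locally
compact group acting effectively by Lipschitz homeomorphisms on a connected
Riemannian manifold is a Lie group \cite{RS}. Our group therefore has an element
of prime order. Conjugating this element by dilations gives nontrivial periodic
homeomorphisms of $\R^n$ whose orbits are uniformly as small as we please.
Newman's theorem \cite{New} says that this is impossible.
\end{proof}

\begin{rem}
A proof of the full Hilbert--Smith conjecture has been announced in \cite{HS}.
If it is used in place of \cite{RS}, the same argument applies to quasisymmetric
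images of $\Sigma$ of diameter $1$. None of our theorems depends on \cite{HS}.
\end{rem}

\section{Discretization and implementation}\label{s:disc}

The input consists of the distance matrices of two spaces $X',Y'$ with at most
$N$ points each. No mesh, parametrization or knowledge of the constants above is
needed. We count arithmetic operations and comparisons.

\begin{thm}
Fix $k\ge2$. In time $O(N^{2k}\log N)$ one can compute $a=\dd_k(X',Y')$,
together with a correspondence $R$ between $X'$ and $Y'$, with the following
property. Suppose that $\dGH(X,X')<e$ and $\dGH(Y,Y')<e$. Then
$|a-\dd_k(X,Y)|\le2e$. If, in addition, $Y$, $k$ and $\alpha$ are as in Theorem
\ref{t:holder}, Theorem \ref{t:ricci} {\rm(}with $\alpha=1${\rm)} or Theorem
\ref{t:lip}, then
\[
a\le\dGH(X',Y')\le\tfrac12\dis R\le a+e+C(a+e)^\alpha,
\]
where $C$ depends only on the parameters in that theorem.
\end{thm}
\begin{proof}
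Given $\delta$, list the $O(N^{2k})$ subsets of $X'\times Y'$ that satisfy
condition (a) of Definition \ref{d:system}. Repeatedly delete a set if it has a
deleted subset or violates (c). No position of a $\delta$-system is ever
deleted, and the surviving sets, if there are any, form a $\delta$-system. For
each set of size less than $k$ and each point, keep a count of the surviving
extensions. Each inclusion between sets whose sizes differ by one is then
processed a bounded number of times, so the procedure takes time $O(N^{2k})$.

The least feasible $\delta$ is one of the $O(N^4)$ numbers
$|d(x,x')-d(y,y')|$. Binary search finds this value $2a$, and a $2a$-system. For
each of its $O(N^{2k-4})$ positions $P$ with $|P|\le k-2$, compute $\dis R_P$ in
time $O(N^4)$. Let $R$ be the best of these correspondences.

The estimate for $a$ follows from Theorem \ref{t:basic}. In each of the three
theorems we found anchors in $Y$ with $\omega(\tau)\le C\tau^\alpha$. (For a
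limit space in Theorem \ref{t:ricci}, first replace $Y$ by a nearby manifold.)
Transfer these anchors to $Y'$ by a correspondence of distortion at most $2e$.
The two parts of Lemma \ref{l:reduce} give
$\dis R\le2a+2e+\omega(4a+4e)$.
\end{proof}

The inequalities $a\le\dGH(X',Y')\le\frac12\dis R$ hold for every input, so each
run certifies its own accuracy.

These are results about complexity. The degree of the running time is high, and
we have not implemented the method. Our constants come from compactness
arguments and are not explicit. We do not know whether the exponent $\frac12$ in
Theorem \ref{t:holder} is optimal, or whether some other polynomial-time
algorithm achieves a constant factor on all of $\Q(\Sigma,\eta)$.

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{l:disk}]
Fix a point $o\neq z$. Choose a small closed coordinate disk around $z$ that is
contained in $B(z,d(z,o))$. Identify its interior $E$ with $\R^2$, and note that
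$Z\setminus E$ is connected. Choose $r$ so that the closed ball $K$ of radius
$r$ about $z$ lies in $E$.

We check that the continuum $K$ is locally connected. Given $e<r/2$, take a
finite $e$-net in the closed ball of radius $r-2e$. Each point of $K$ is joined
to the net by a path in $K$ of length at most $3e$: first move towards $z$, and
then to a net point. So $K$ is a finite union of connected sets of diameter at
most $6e$, which is Sierpi\'nski's criterion. Also, $K$ has no cut point,
because $B(z,r)\setminus\{w\}$ is connected and dense in $K\setminus\{w\}$ for
every $w$.

Each complementary domain of a locally connected plane continuum without cut
points is bounded by a Jordan curve \cite[\S61.II]{Kur}. Let $\Delta\supset K$
be the closed disk whose exterior is the unbounded component of $E\setminus K$.
Then $V=Z\setminus\Delta$ is the component of $Z\setminus K$ that contains
$Z\setminus E$.

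Let $\sim$ be equidistant and fix $z$, so that $K$ is invariant. Suppose that
$y\in V$ and $y'\sim y$. By Lemma \ref{l:comp}, the component of $Z\setminus K$
containing $y'$ has a point $o'\sim o$. Since $d(z,o')=d(z,o)$, this point lies
outside $E$. Hence $y'\in V$. Thus $V$ and $\Delta$ are invariant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:chart}]
Write $\Psi$ for quantities that depend only on $n$ and $\eps$ and tend to $0$
with $\eps$. For a map $u=(u_1,\dots,u_n)$ put
\[
\Theta_s(u)=\sum_{i,i'}|\langle\nabla u_i,\nabla u_{i'}\rangle-\delta_{ii'}|
+s^2|\nabla^2u|^2 .
\]
We use two parts of the almost splitting theory of Cheeger and Colding for
$n$-manifolds \cite[\S6]{CC96}; see also \cite[Ch.~9]{Che} and
\cite[Lemma 1.21]{CN}.

(A) For each $\eps>0$ there are $\ell\ge10$ and $\eps'\in(0,\eps)$ with the
following property. Suppose that $\Ric\ge-\eps'r^{-2}$ and that $B(q_0,2\ell r)$
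is within pointed GH distance $\eps'r$ of a Euclidean ball. Let $q_i$ correspond
to $-\ell re_i$, and put $b=(d(\cdot,q_i))_{i=1}^n$. Then $b$ changes distances
in $B(q_0,3r)$ by at most $\eps r$. On this ball there is a harmonic map $u$,
with $|\nabla u|\le C(n)$, for which
\[
\Phi=\Theta_r(u)+|\nabla(u-b)|^2
\]
has mean at most $\eps$.

(B) Suppose that $\Ric\ge-\eps s^{-2}$, that $u$ is harmonic on $B(z,s)$ with
$|\nabla u|\le C(n)$, and that $\Theta_s(u)$ has mean at most $\sqrt\eps$ there.
Then $u$ changes distances in $B(z,2c_0s)$ by at most $\Psi s$, where
$c_0=c_0(n)\in(0,\frac18)$.

Fix a small $\eps=\eps(n)$. By (R3), the hypotheses of (A) hold for some $q_0$
and some $r\ge c(n,v,\Lambda)$. Let $G$ consist of the points $z$ with
$d(z,q_0)\le r$ such that $\Phi$ has mean at most $\sqrt\eps$ on $B(z,s)$ for
all $s\le r$. This set is compact. By the maximal inequality and volume
comparison,
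\[
\vol G\ge(1-C(n)\sqrt\eps)\vol B(q_0,r)\ge c(n,v,\Lambda).
\]

Let $z\in G$ and $z'\in Y$. Suppose first that $d(z,z')=c_0s$ with $s\le r$. The
gradient of $u-b$ is bounded by $C(n)$, and its square has mean at most
$\sqrt\eps$ on $B(z,s)$. By the Poincar\'e inequality and volume doubling, $u-b$
oscillates by at most $\Psi s$ on $B(z,2c_0s)$. Together with (B), this gives
$|b(z)-b(z')|\ge\frac12d(z,z')$ when $\eps$ is small.

If $d(z,z')>c_0r$ and $z'\in B(q_0,3r)$, the same inequality follows from (A).
Finally, if $d(z',q_0)\ge3r$, then
\[
d(z',q_0)-d(z,q_0)\ge\tfrac12\bigl(d(z',q_0)+r\bigr)\ge\tfrac12d(z,z').
\]
In each case the stated bound follows.
\end{proof}

\end{document}
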